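\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{{\mathcal P}}

\title{A short proof of the $(1+p)/2$ threshold for bootstrap percolation in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random geometric graph on the torus with $n$ vertices on average and mean degree $a\log n$. Infect each vertex with probability $p$, and then repeatedly infect every vertex with at least $\theta a\log n$ infected neighbours. Falgas-Ravry and Sarkar proved that in two dimensions a large enough local outbreak takes over almost the whole graph when $\theta<(1+p)/2$, whereas every local outbreak is contained when $\theta>(1+p)/2$.

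We give a short proof of their theorem, including its bounds on the diameters of the exceptional components. Both halves follow from one observation: around every point, one of a bounded number of concentric squares has a boundary along which the point process is typical. The proof uses no planar duality, isoperimetric inequality or analysis of clusters, and it works in every dimension $d\geq 2$.
\end{abstract}

\section{Introduction}
\subsection{Background}
In bootstrap percolation, some vertices of a graph are infected at the outset, and any other vertex becomes infected once enough of its neighbours are. The process goes back to Chalupa, Leath and Reich~\cite{CLR}. Its behaviour from a random initial set was analysed on grids by Aizenman and Lebowitz~\cite{AL} and Holroyd~\cite{Holroyd}, and on Erd\H{o}s--R\'enyi graphs by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}.

Bradonji\'c and Saniee~\cite{BS} ran the process on Gilbert's random geometric graph~\cite{Gilbert}, with logarithmic degrees and a threshold proportional to the mean degree. They found a sufficient condition for the infection not to move at all, and another for it to reach every vertex. Falgas-Ravry and Sarkar~\cite{FRS} then located the threshold below which a local outbreak can become a global one. That result, the main theorem of~\cite{FRS}, is our subject. We know of no previous proof other than theirs.

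\subsection{The Bradonji\'c--Saniee model}
Fix an integer $d\geq 2$ and constants $a>1$ and $p,\theta\in[0,1]$. Let $T:=(\R/n^{1/d}\Z)^d$, write $\alpha_d$ for the volume of the unit ball in $\R^d$, and define $r$ and $\Delta$ by
\[
\Delta=\alpha_dr^d=a\log n.
\]
The vertices of the graph $G$ are the points of a Poisson process $\cP$ of intensity $1$ on $T$. Two vertices are \emph{neighbours} if their distance is less than $r$. The set $A_0$ of initially infected vertices contains each vertex independently with probability $p$. In each subsequent round, every vertex with at least $\theta\Delta$ infected neighbours becomes infected, and stays so. We write $A_\infty$ for the final infected set.

For a ball $B\subseteq T$, let $A_\infty(B)$ be the final infected set when the process starts from $A_0\cup(B\cap\cP)$. This is the smallest superset of $A_0\cup(B\cap\cP)$ that is closed under the infection rule. Hence it does not matter in which round $B$ is infected, and if the original process infects all of $B\cap\cP$ unaided, then $A_\infty(B)=A_\infty$.

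\subsection{Contributions of this paper}
We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Fix $d,a,p,\theta$ as above.
\begin{enumerate}[(i)]
\item Suppose $\theta<\frac{1+p}{2}$. There is a constant $C=C(d,a,p,\theta)$ such that w.h.p., for every ball $B$ of radius $Cr$, the set
\[X:=\cP\setminus A_\infty(B)\]
has size $o(n)$, and each component of $G[X]$ has Euclidean diameter $O(r)$.
\item Suppose $\theta>\frac{1+p}{2}$, and let $C>0$ be any constant. Then w.h.p., for every ball $B$ of radius $Cr$, the set
\[X:=A_\infty(B)\setminus(A_0\cup B)\]
has size $o(n)$, and each component of $G[X]$ has Euclidean diameter $O(r)$.
\end{enumerate}
In both cases the bounds are uniform in $B$, and in fact $|X|=O(n^{1-\varepsilon}\log^2n)$ for some $\varepsilon=\varepsilon(a,p,\theta)>0$.
\end{theorem}

For $d=2$ we have $r=\Theta(\sqrt{\log n})$, and this is~\cite[Theorem 1.1]{FRS}. The extension to $d\geq3$ was predicted, but left open, in~\cite[Section 5]{FRS}.

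The proof in~\cite{FRS} uses a pair of nested, coloured tilings for each half of the theorem, and counts neighbours by estimating how many tiles a curve can meet. For part (i), it decomposes the boundary of an infected region into dual cycles. It associates to each cycle a cluster of atypical tiles in the seventh power of the grid, shows that such clusters are small, and applies the Bollob\'as--Leader edge-isoperimetric inequality~\cite{BL}. Further cluster arguments give the diameter bound and part (ii).

We never examine the boundary of the infected region. Instead we lay out in advance a route for the infection to follow. Call a point of a grid \emph{good} if a large ball around it behaves as expected: in case (i), infecting the ball infects a slightly larger ball, and in case (ii), infecting everything outside the ball infects nothing inside it. Each grid point is good with probability $1-n^{-\Omega(1)}$. By independence, every grid point is then surrounded by a \emph{fence}, that is, a cube of side $O(r)$ whose boundary is entirely good. In case (i), nearby fences cross, so an infected ball slides along all of them. In case (ii), no new infection occurs along a fence far from $B$. Either way, the components of $G[X]$ are fenced in.

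The two local mechanisms come from~\cite[Lemmas 3.4 and 3.13]{FRS}. So does the device of raising a probability $n^{-\Omega(1)}$ to a constant power, which is used there to bound clusters and to find a column of typical tiles inside $B$. The growth of large droplets under a threshold rule was studied earlier by Gravner and Griffeath~\cite{GG}, and moving a ball along a prescribed route is in the spirit of the rolling ball method of Balister and Bollob\'as~\cite{BB}. Looking for circuits in disjoint concentric annuli goes back to Harris~\cite{Harris}, and gluing overlapping circuits is standard in percolation theory. Our contribution is to show that plain cube boundaries can serve as the circuits here, and that they replace all the global arguments in the original proof.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} records two standard facts about Poisson processes and two elementary geometric lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:torus}, and Section~\ref{sec:remarks} contains some remarks.

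\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $n$ is sufficiently large, and \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$. Implied constants may depend on $d,a,p,\theta$ and $C$, but not on $B$. We write $|S|$ for cardinality or volume as appropriate, $B_\rho(x)$ for the open Euclidean ball of radius $\rho$ about $x$, and $Q_\rho(x)$ for the cube $x+[-\rho,\rho]^d$. All our balls and cubes have diameter $O(r)=o(n^{1/d})$, so we may compute with them as in $\R^d$.

Let $\sigma:=n^{1/d}/\lceil n^{1/d}\rceil\in[1/2,1]$, and let $\Gamma$ be the image of $\sigma\Z^d$ in $T$. Its $O(n)$ elements are called \emph{sites}. The \emph{cells} $z+[-\sigma/2,\sigma/2)^d$, $z\in\Gamma$, partition $T$. A \emph{direction} is one of the $2d$ unit vectors parallel to a coordinate axis. Two sites are \emph{adjacent} if they differ by $\sigma$ times a direction, and connectedness of sets of sites refers to this adjacency. For a site $x$ and a positive integer multiple $\rho$ of $\sigma$, the \emph{shell} $S_\rho(x)$ is the set of sites on the boundary of $Q_\rho(x)$.

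\subsection{Probabilistic tools}
The vertices, marked with their initial states, form a Poisson process on $T\times\{0,1\}$. In particular, the configurations in disjoint regions of $T$ are independent. The Mecke equation~\cite[Theorem 4.1]{LP} for this process gives, for every non-negative measurable function $f$,
\begin{equation}\label{eq:mecke}
\E\sum_{v\in\cP}f\bigl(v,\cP\setminus\{v\},A_0\setminus\{v\}\bigr)=\int_T\E f(y,\cP,A_0)\,dy.
\end{equation}

We also need a Chernoff bound. If $Z$ is Poisson with mean $\mu\leq\Delta$, then $\E e^{s(Z-\mu)}=e^{\mu(e^s-1-s)}\leq e^{s^2\Delta}$ for $|s|\leq1$. Markov's inequality with $s=\pm t/2$ shows that, for $0<t\leq 1$,
\begin{equation}\label{eq:chernoff}
\Prb(Z\geq\mu+t\Delta)\leq n^{-at^2/4}\qquad\text{and}\qquad\Prb(Z\leq\mu-t\Delta)\leq n^{-at^2/4}.
\end{equation}

\subsection{Elementary geometric considerations}
The first lemma says that a large ball is nearly flat at scale $r$.

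\begin{lemma}\label{lem:lens}
For every $\eta>0$ there is a constant $L\geq2$ such that, with $R:=Lr$,
\[
|B_r(y)\cap B_R(z)|\geq\left(\tfrac12-\eta\right)\Delta\qquad\text{whenever }\|y-z\|\leq R+1.
\]
\end{lemma}
\begin{proof}
Write $z=y+se$, where $e$ is a unit vector and $0\leq s\leq R+1$. If $\|u\|<r$ and $\langle u,e\rangle\geq r/L$, then
\[
\|y+u-z\|^2<s^2-2sr/L+r^2.
\]
The right-hand side is convex in $s$. It equals $r^2$ at $s=0$, and is at most $R^2+2Lr+1-r^2$ at $s=R+1$. As $r\to\infty$, it is therefore at most $R^2$, and $y+u\in B_R(z)$. So $B_R(z)$ contains half of $B_r(y)$, except possibly for a slab of volume at most $(2r)^{d-1}r/L$. Take $L:=\max\{2,\,2^{d-1}/(\alpha_d\eta)\}$.
\end{proof}

The second lemma lists the properties of shells that we need.

\begin{lemma}\label{lem:shells}
Let $x$ be a site, and let $K,\rho,\rho'$ be positive integer multiples of $\sigma$ with $K=O(r)$ and $\rho,\rho'\in[K,2K]$.
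\begin{enumerate}[(a)]
\item The shell $S_\rho(x)$ is connected.
\item For every direction $e$, the shells $S_\rho(x)$ and $S_{\rho'}(x+Ke)$ share a site.
\item If $X\subseteq\cP$ is disjoint from $B_{2r}(z)$ for all $z\in S_\rho(x)$, then every component of $G[X]$ that meets $Q_K(x)$ lies in $Q_{2K}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sites on each face of the cube form a connected grid, and any two faces that are not opposite share a site. Since $d\geq2$, the claim follows.

(b) By symmetry we may assume $\rho\leq\rho'$. Let $e'$ be a direction orthogonal to $e$. As $|K-\rho'|\leq K\leq\rho\leq\rho'$, the site $x+(K-\rho')e+\rho e'$ is at $\ell_\infty$-distance $\rho$ from $x$ and $\rho'$ from $x+Ke$.

(c) Suppose an edge of $G$ joins $u\in Q_\rho(x)$ to a vertex outside $Q_\rho(x)$. Then $u$ is at distance less than $r$ from the boundary of this cube, and hence less than $r+\sqrt d\leq2r$ from a site of $S_\rho(x)$. So $u\notin X$. Thus no edge of $G[X]$ leaves $Q_\rho(x)$.
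\end{proof}

\section{Bootstrap percolation on the torus}\label{sec:torus}
In this section we assume $\theta\neq\frac{1+p}{2}$, and set
\[
\delta:=\left|\theta-\frac{1+p}{2}\right|,\qquad\varepsilon:=\min\left\{\frac12,\frac{a\delta^2}{40}\right\}.
\]
Let $L$ and $R=Lr\geq 2r$ be given by Lemma~\ref{lem:lens} with $\eta=\delta/2$.

\subsection{Good sites and fences}
\begin{definition}[Good sites]\label{def:good}
If $\theta<\frac{1+p}{2}$, a site $z$ is \emph{good} if
\begin{center}
every vertex in $B_{R+1}(z)$ has at least $\theta\Delta$ neighbours in $A_0\cup B_R(z)$.
\end{center}
If $\theta>\frac{1+p}{2}$, a site $z$ is \emph{good} if
\begin{center}
every vertex in $B_R(z)$ has fewer than $\theta\Delta$ neighbours in $A_0\cup(T\setminus B_R(z))$.
\end{center}
A site that is not good is \emph{bad}.
\end{definition}

Goodness involves neither the ball $B$ nor the evolution of the process. Since $R+1+r\leq 2R$, it is determined by the vertices in $B_{2R}(z)$ and their initial states.

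\begin{lemma}\label{lem:bad}
Each site $z$ is bad with probability at most $n^{-2\varepsilon}$.
\end{lemma}
\begin{proof}
Fix a point $y\in B_{R+1}(z)$, and write $|B_r(y)\cap B_R(z)|=\varphi\Delta$. By Lemma~\ref{lem:lens}, $\varphi\geq(1-\delta)/2$.

If $\theta<\frac{1+p}{2}$, the number of vertices of $B_r(y)$ that lie in $A_0\cup B_R(z)$ is Poisson with mean
\[
\bigl(p+(1-p)\varphi\bigr)\Delta\geq\left(\frac{1+p}{2}-\frac\delta2\right)\Delta=\left(\theta+\frac\delta2\right)\Delta.
\]
If $\theta>\frac{1+p}{2}$, the number of vertices of $B_r(y)$ that lie in $A_0\cup(T\setminus B_R(z))$ is Poisson with mean
\[
\bigl(1-(1-p)\varphi\bigr)\Delta\leq\left(\frac{1+p}{2}+\frac\delta2\right)\Delta=\left(\theta-\frac\delta2\right)\Delta.
\]
In either case, by~\eqref{eq:chernoff}, the count falls on the wrong side of $\theta\Delta$ with probability at most $n^{-a\delta^2/16}$. By~\eqref{eq:mecke}, the expected number of vertices violating the condition in Definition~\ref{def:good} is thus at most
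\[
|B_{R+1}(z)|\,n^{-a\delta^2/16}=O(\log n)\,n^{-a\delta^2/16}\leq n^{-2\varepsilon}.\qedhere
\]
\end{proof}

Let $w$ be the least integer multiple of $\sigma$ with $w\geq4R$, and put
\[
m:=\lceil2/\varepsilon\rceil,\qquad K:=mw=O(r).
\]

\begin{definition}[Fences]
A \emph{fence} around a site $x$ is a shell $S_\rho(x)$, with $K\leq\rho\leq2K$, all of whose sites are good.
\end{definition}

\begin{lemma}[Fence lemma]\label{lem:fence}
W.h.p.\ all of the following hold:
\begin{enumerate}[(a)]
\item there is a fence $F(x)$ around every site $x$;
\item at most $n^{1-\varepsilon}$ sites are bad;
\item every cell contains fewer than $\log n$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$, and consider the $m$ shells $S_{K+jw}(x)$, $1\leq j\leq m$. Each has $O(r^d)=O(\log n)$ sites, so by Lemma~\ref{lem:bad} it fails to be a fence with probability at most $n^{-\varepsilon}$. Different shells are at distance at least $4R$ from one another, so these $m$ failures are independent. They all occur with probability at most $n^{-\varepsilon m}\leq n^{-2}$, and a union bound over the $O(n)$ sites gives (a).

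Part (b) follows from Lemma~\ref{lem:bad} and Markov's inequality. Finally, a cell has volume at most $1$, so it contains at least $k$ vertices with probability at most $1/k!$. For $k=\lceil\log n\rceil$ this is $o(1/n)$, which gives (c).
\end{proof}

The rest of the argument is deterministic. We fix a configuration satisfying Lemma~\ref{lem:fence}, and prove the conclusions of Theorem~\ref{thm:main} for all balls $B$ at once.

A ball of radius $O(r)$ meets $O(\log n)$ cells, and so contains $O(\log^2n)$ vertices. To bound $|X|$, it therefore suffices to cover $X$ by $O(n^{1-\varepsilon})$ such balls.

To bound diameters, call a site $z$ \emph{clear} if $B_R(z)\cap X=\emptyset$. As $R\geq2r$, Lemma~\ref{lem:shells}(c) gives the following.
\begin{itemize}
\item[$(\ast)$] If all sites of $F(x)$ are clear, then every component of $G[X]$ that meets $Q_K(x)$ has Euclidean diameter at most $4\sqrt d\,K=O(r)$.
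\end{itemize}

Lastly, set $C_0:=12\sqrt d\,mL$. Since $K\leq5mR$, we have $C_0r\geq(2K+1)\sqrt d+R$. Hence, if $y$ is any point in the cell of a site $x$, then
\begin{equation}\label{eq:room}
B_R(z)\subseteq B_{C_0r}(y)\qquad\text{for all }z\in Q_{2K}(x).
\end{equation}

\subsection{Sliding along the fences: the case $\theta<\frac{1+p}{2}$}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $C:=C_0$, let $B$ be any ball of radius $Cr$, and let $X=\cP\setminus A_\infty(B)$.

Suppose a site $z$ is good and clear. Then all vertices in $A_0\cup B_R(z)$ are eventually infected, and by Definition~\ref{def:good} so are all vertices in $B_{R+1}(z)$. Since $\sigma\leq 1$, every site adjacent to $z$ is clear. Consequently:
\begin{itemize}
\item[$(\ast\ast)$] If a connected set of good sites contains a clear site, then all its sites are clear.
\end{itemize}

Let $x_0$ be the site whose cell contains the centre of $B$. By~\eqref{eq:room}, the sites of $F(x_0)$ are clear. Let $\Lambda\subseteq\Gamma$ be the image of $x_0+K\Z^d$ in $T$. By Lemma~\ref{lem:shells}(a) and (b), the union of the fences $F(x)$, $x\in\Lambda$, is connected. By $(\ast\ast)$, all its sites are clear.

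Now let $v\in X$, and choose $x\in\Lambda$ with $v\in Q_K(x)$. By $(\ast)$, the component of $v$ in $G[X]$ has diameter $O(r)$. Moreover, $Q_{2K}(x)$ contains a bad site. Otherwise $\Gamma\cap Q_{2K}(x)$ would be a connected set of good sites containing $F(x)$, so by $(\ast\ast)$ the site whose cell contains $v$ would be clear, contradicting $v\in X$. Thus $X$ is covered by balls of radius $O(r)$ centred at the bad sites, of which there are at most $n^{1-\varepsilon}$.
\end{proof}

\subsection{Fences stop the infection: the case $\theta>\frac{1+p}{2}$}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $B$ be any ball of radius $Cr$, let $B^+$ be the concentric ball of radius $(C+C_0)r$, and let $X=A_\infty(B)\setminus(A_0\cup B)$.

We claim that every good site $z$ with $B_R(z)\cap B=\emptyset$ is clear. If not, choose a vertex $u\in X\cap B_R(z)$ that is infected as early as possible. Every vertex of $B_R(z)$ infected before $u$ lies in $A_0$. So $u$ has at least $\theta\Delta$ neighbours in $A_0\cup(T\setminus B_R(z))$, contradicting Definition~\ref{def:good}.

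Now let $v\in X\setminus B^+$, and let $x$ be the site whose cell contains $v$. The ball $B_{C_0r}(v)$ is disjoint from $B$, so by~\eqref{eq:room} and the claim, every good site in $Q_{2K}(x)$ is clear. In particular the sites of $F(x)$ are clear, and by $(\ast)$ the component of $v$ in $G[X]$ has diameter $O(r)$. The site $x$ itself is not clear, since $v\in B_R(x)$, so $x$ is bad.

Every component of $G[X]$ not accounted for in this way lies in $B^+$, and so also has diameter $O(r)$. Finally, $X$ is covered by $B^+$ together with the at most $n^{1-\varepsilon}$ balls $B_R(x)$ with $x$ bad. These balls also cover $B$, so the same size bound holds for $A_\infty(B)\setminus A_0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\begin{itemize}
\item The assumption $d\geq2$ enters only through Lemma~\ref{lem:shells}(a) and (b), which the proof of part (ii) does not use. That part therefore also holds for $d=1$. On the circle a fence is just a pair of sites, and our proof of part (i) breaks down. This is consistent with the blocking sets described in~\cite[Section 4]{FRS}.

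\item For fixed $a$ and $d$ we have $L=O(\delta^{-1})$ and $m=O(\delta^{-2})$ as $\delta\to0$. The proof thus gives $C=O(\delta^{-3})$ in Theorem~\ref{thm:main}(i). We have not tried to optimise this, and it would be interesting to know the correct exponent.

\item Like the original proof, ours does not treat $\theta=\frac{1+p}{2}$. Nor does it decide whether a large infected ball arises without outside help, or what happens for $\theta<\frac{1+p}{2}$ when none does. These questions are the subject of~\cite[Theorem 1.3 and Conjectures 1.2 and 1.4]{FRS}.
\end{itemize}

\end{document}
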